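# A short elementary proof of Orfanos's theorem on generalized Bunce–Deddens algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orfanos proved that generalized Bunce–Deddens algebras are simple, nuclear and quasidiagonal, with a unique trace, real rank zero, stable rank one and comparison of projections. We give a self-contained proof. A random ordering of a finite quotient of the group replaces the tiling theory, and linear algebra replaces the theory of almost AF groupoids. A single triangular 3 × 3 block matrix gives both real rank zero and stable rank one.

## 1. Introduction

Let $G$ be a countable discrete amenable group, and let $L_1\supseteq L_2\supseteq\cdots$ be finite-index normal subgroups with trivial intersection. Put $Q_n=G/L_n$, and let $G$ act on $\tilde G=\varprojlim Q_n$ by left multiplication.

**Theorem** (Orfanos [O1]). *The C\*-algebra $A=C(\tilde G)\rtimes G$ is unital, separable, simple, nuclear and quasidiagonal. It has real rank zero, stable rank one and a unique tracial state $\tau$. If $p,q\in M_k(A)$ are projections with $\tau(p)<\tau(q)$, then $p\precsim q$.*

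Here $p\precsim q$ means that $p$ is Murray–von Neumann equivalent to a subprojection of $q$.

### Previous proofs

The main difficulty lies in real rank zero, stable rank one and comparison. Orfanos starts from Weiss's theorem [W] on Følner sets of coset representatives, which rests on a quasitiling argument with many scales. He makes the resulting tilings nested and builds an AF subgroupoid. He then applies Phillips's structure theory for almost AF groupoids [Ph, §§2–5]. Quasidiagonality comes from a separate paper [O2].

Later routes go through almost finiteness. For minimal almost finite ample groupoids, Suzuki [S] proved stable rank one, and Ara, Bönicke, Bosa and Li [ABBL] proved real rank zero and strict comparison. Alternatively, one can combine Kerr's $\mathcal Z$-stability theorem [K] with Rørdam's results [R2]. By recent work of Glasner and Liu [GL], these routes cover all free minimal Cantor actions of countably infinite amenable groups. Generalized Bunce–Deddens algebras are also known to be classifiable (see [SWZ]), which we do not reprove. Bell [B1, B2] treats analogues for certain nonamenable groups by different methods.

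Each of these routes to the Theorem needs a tiling theorem, followed by substantial C\*-algebraic structure theorems.

### What is new

The contribution is a proof of the whole Theorem that needs neither ingredient.

1. One Følner set and a random ordering of $Q_n$ give an almost equivariant random section $Q_n\to G$ (§2).
2. One outcome of this section shows that elements of a dense subalgebra are scalar matrices outside a corner of small trace. Uniqueness of the trace, comparison, simplicity and both rank statements follow directly (§§3–4). In [Ph], stable rank one is deduced using real rank zero, and comparison is completed using stable rank one. Here comparison is proved independently, and the two rank statements share one proof.
3. Averaging over the same random section gives quasidiagonality and nuclearity (§5).

Several ideas are borrowed. Taking the minimum in a random order is Broder's min-hash device [Br], and random orders are a familiar way to construct partitions with small boundary [CKR]. Cutting into an AF subalgebra by removing a small projection goes back to Putnam [Pu] and Phillips [Ph], and Suzuki [S] introduced a local version of that method. Using an approximate kernel to reach a triangular form is in the spirit of Rørdam [R1]. The projections in §5 are essentially those of [O2]. No result from these papers is assumed.

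### Conventions

We use functional calculus and the basic construction of crossed products [BO, Chapter 4]. The full and reduced crossed products agree because $G$ is amenable. Composing the canonical faithful expectation $A\to C(\tilde G)$ with the Haar integral gives a faithful tracial state $\tau$. Write $\|a\|_2=\tau(a^*a)^{1/2}$.

Let $u_g$, $g\in G$, be the canonical unitaries. For $x\in Q_n$, let $\chi_x\in C(\tilde G)$ be the indicator function of the fibre over $x$, so that $u_g\chi_xu_g^*=\chi_{gx}$. A *monomial* is an element $u_sf$, where $s\in G$ and $f\in C(\tilde G)$ factors through some $Q_n$. The monomials span a dense unital \*-subalgebra $\mathcal A$ of countable dimension. In particular, $A$ is unital and separable.

## 2. A random section

Fix finite sets $1\in S_1\subseteq S_2\subseteq\cdots$ with union $G$. A *section* is a map $\sigma:Q_n\to G$ with $\sigma(x)L_n=x$ for all $x$. Call $x\in Q_n$ *bad* for $\sigma$ if $\sigma(sx)\ne s\sigma(x)$ for some $s\in S_n$.

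Passing to a subsequence of $(L_n)$ does not change $A$.

**Lemma 1.** *After passing to a subsequence of $(L_n)$, there is for each $n$ a random section $\sigma:Q_n\to G$, defined on a finite probability space, such that:*

*(a) each $x\in Q_n$ is bad with probability at most $1/n$;*

*(b) $\sigma(sL_n)=s$ for all $s\in S_n$.*

*Proof.* By amenability, choose a nonempty finite set $F\subseteq G$ with
$$\sum_{s\in S_n}|F\triangle Fs|\le |F|/n .$$
By passing to a subsequence, we may assume that $FS_n$ maps injectively to $Q_n$. Fix a section $t:Q_n\to G$ whose image contains $FS_n$.

Give $Q_n$ a uniformly random linear order. For $x\in Q_n$, let $c(x)$ be the element $g\in F$ for which $gx$ is least. Define a section by
$$\sigma(x)=c(x)^{-1}\,t\big(c(x)x\big).$$
Since $t(gsL_n)=gs$ for $g\in F$ and $s\in S_n$, (b) holds.

Fix $x\in Q_n$ and $s\in S_n$. The points $gx$ with $g\in F\cup Fs$ are distinct, so the element $g$ giving the least of them is uniformly distributed in $F\cup Fs$. If it lies in $F\cap Fs$, then $c(x)=g$ and $c(sx)=gs^{-1}$, and hence
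$$\sigma(sx)=sg^{-1}t(gx)=s\sigma(x).$$
This equality therefore fails with probability at most $|F\triangle Fs|/|F|$. Summing over $s$ gives (a). ∎

For any section $\sigma$, the partial isometries $u_{\sigma(x)}\chi_{L_n}$, $x\in Q_n$, have a common initial projection, and their final projections $\chi_x$ sum to $1$. So there is a unital embedding $\iota_\sigma:\mathcal B(\ell^2Q_n)\to A$, given on matrix units by
$$\iota_\sigma(E_{x,y})=u_{\sigma(x)}\chi_{L_n}u_{\sigma(y)}^*=u_{\sigma(x)\sigma(y)^{-1}}\chi_y .$$

Let $a=u_sf$ be a monomial. For $n$ so large that $s\in S_n$ and $f$ factors through $Q_n$, put $a_n=\sum_{x\in Q_n}f(x)E_{sx,x}$. Then
$$a-\iota_\sigma(a_n)=\sum_{x\text{ bad}}f(x)\big(u_s-u_{\sigma(sx)\sigma(x)^{-1}}\big)\chi_x. \tag{1}$$

**Lemma 2.** *There are full matrix algebras $B_n\subseteq A$ containing $1_A$, and projections $e_n\in B_n$ with $\tau(e_n)\to0$, such that each $a\in\mathcal A$ satisfies*
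$$a(1-e_n)\in B_n\quad\text{and}\quad(1-e_n)a\in B_n\qquad\text{for all large }n.$$

*Proof.* By Lemma 1(a), some section $\sigma$ has at most $|Q_n|/n$ bad points. Let $B_n$ be the image of $\iota_\sigma$, and let $e_n=\sum_{x\text{ bad}}\chi_x$. Then $\tau(e_n)\le1/n$. For a monomial $a$ and large $n$, (1) gives
$$a(1-e_n)=\iota_\sigma(a_n)(1-e_n)\in B_n.$$
Now take linear combinations and adjoints. ∎

Sections 3 and 4 use only Lemma 2 and the faithfulness of $\tau$. In them we abbreviate $B_n$ and $e_n$ to $B$ and $e$.

## 3. Trace and comparison

**Uniqueness of the trace.** Let $\rho$ be a tracial state on $A$. It agrees with $\tau$ on the matrix algebra $B$. For $a\in\mathcal A$ and large $n$, we have $a-eae=(1-e)a+ea(1-e)\in B$. Hence
$$|\rho(a)-\tau(a)|=|\rho(eae)-\tau(eae)|\le2\|a\|\tau(e)\longrightarrow0 .$$
So $\rho=\tau$. ∎

**Comparison.** The conclusion of Lemma 2 passes to $M_k(A)$, using $M_k(\mathcal A)$, $M_k(B_n)$ and $1_k\otimes e_n$. So it suffices to give the argument for $k=1$. Recall that, for projections $p$ and $q$,
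$$\|(1-q)p\|<1\quad\Longrightarrow\quad p\precsim q. \tag{2}$$
Indeed, $pqp$ is then invertible in $pAp$, and $qp(pqp)^{-1/2}$ is the required partial isometry.

Given a projection $p\in A$, choose a self-adjoint $a\in\mathcal A$ with $\eta=\|a-p\|<\frac12$. For large $n$, diagonalize the matrix $(1-e)a(1-e)\in B$. This splits $1-e=p_++p_-$ into projections of $B$ with $p_+ap_+\ge\frac12p_+$ and $p_-ap_-\le\frac12p_-$. Consequently
$$p_+(1-p)p_+\le(\tfrac12+\eta)p_+,\qquad p_-pp_-\le(\tfrac12+\eta)p_- .$$
Thus $\|(1-p)p_+\|<1$ and $\|p_-p\|<1$, and (2) gives
$$p_+\precsim p\precsim 1-p_-=p_++e. \tag{3}$$

Now suppose $\tau(p)<\tau(q)$. Apply (3) to both $p$ and $q$, with $n$ so large that $2\tau(e)\le\tau(q)-\tau(p)$. Then
$$\tau(p_++e)\le\tau(p)+\tau(e)\le\tau(q)-\tau(e)\le\tau(q_+).$$
Projections in the matrix algebra $B$ are compared by their traces, so $p\precsim p_++e\precsim q_+\precsim q$. ∎

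## 4. Simplicity, stable rank one and real rank zero

We first show that a noninvertible element has an approximate kernel in $B$ that is larger than $e$.

**Lemma 3.** *Let $a\in\mathcal A$ be noninvertible in $A$, and let $\varepsilon>0$. For all large $n$ there is a projection $p\in B$ with*
$$p\le1-e,\qquad \|ap\|\le\varepsilon,\qquad \tau(p)>\tau(e).$$

*Proof.* The element $|a|$ is not invertible. Otherwise $a|a|^{-1}$ would be an isometry, hence a unitary because $\tau$ is a faithful trace, and $a$ would be invertible. So the positive contraction $d=(1-2|a|/\varepsilon)_+$ is nonzero. It satisfies $\|ad\|_2\le\frac\varepsilon2\|d\|_2$.

For large $n$, the element $h=(1-e)a^*a(1-e)$ lies in $(1-e)B(1-e)$. Write $1-e=p+r$, where $p$ and $r$ are the spectral projections of $h$ in this corner for $[0,\varepsilon^2]$ and $(\varepsilon^2,\infty)$. Then $\|ap\|\le\varepsilon$. Since $\varepsilon^2r\le h$, we also have
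$$\varepsilon\|rd\|_2\le\|a(1-e)d\|_2\le\tfrac\varepsilon2\|d\|_2+\|a\|\,\|e\|_2 .$$
Therefore
$$\|p\|_2\ge\|pd\|_2\ge\|d\|_2-\|rd\|_2-\|ed\|_2\ge\tfrac12\|d\|_2-\big(1+\|a\|/\varepsilon\big)\|e\|_2 .$$
Here $\|d\|_2>0$ is independent of $n$, while $\|e\|_2\to0$. So $\|p\|_2>\|e\|_2$ for large $n$. ∎

**Simplicity.** Let $I$ be a nonzero closed ideal. Choose positive elements $c\in I$ and $b\in\mathcal A$ of norm one with $\|b-c\|<\frac12$. Since $1-b$ is not invertible, Lemma 3 gives a nonzero projection $p\in B$ with $\|(1-b)p\|\le\frac12$. Then $\|p-cp\|<1$, so the image of $p$ in $A/I$ is a projection of norm less than one. Thus $p\in I$. Since $B$ is simple and contains $1_A$, we get $I=A$. ∎

**Stable rank one and real rank zero.** We must approximate each $a\in A$ by invertible elements, which are to be self-adjoint if $a$ is. We may assume that $a\in\mathcal A$ and that $a$ is not invertible.

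Let $\varepsilon>0$. Apply Lemma 3 to $a$ and $a^*$ with the same large $n$, and pass to subprojections. This gives projections $p,q\le1-e$ in $B$, each of the same rank as $e$, with
$$\|ap\|\le\varepsilon,\qquad\|qa\|\le\varepsilon .$$
Choose $v,w\in B$ with $v^*v=w^*w=e$, $vv^*=p$ and $ww^*=q$.

The projections $r=1-e-p$ and $r'=1-e-q$ have equal rank in $B$, and $r'ar\in B$ by Lemma 2. So $r'ar$ is a square scalar matrix. Choose $z\in r'Br$ with $\|z-r'ar\|\le\varepsilon$ that is invertible as a map from the range of $r$ to the range of $r'$. Put
$$b=(1-q)a(1-p)+(z-r'ar)+\varepsilon(v^*+w).$$
Then $\|a-b\|\le5\varepsilon$. With columns indexed by $(p,r,e)$ and rows by $(e,r',q)$,
$$b=\begin{pmatrix}\varepsilon v^*&ear&eae\\0&z&r'ae\\0&0&\varepsilon w\end{pmatrix}.$$
This matrix is triangular with invertible diagonal blocks, so $b$ is invertible. Hence $A$ has stable rank one.

If $a=a^*$, take $q=p$, $w=v$ and $z=rar+\theta r$ for a suitable small real $\theta$. Then $b=b^*$. Hence $A$ has real rank zero. ∎

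## 5. Quasidiagonality and nuclearity

Represent $A$ on $\ell^2G$ by $\lambda(u_sf)\delta_g=f(g)\delta_{sg}$, regarding $G$ as a subgroup of $\tilde G$. This representation is faithful because $A$ is simple. Using the random section of Lemma 1, define
$$W_n:\ell^2Q_n\to\ell^2G,\qquad W_n\delta_x=\sum_{g\in G}\mathbb P\big(\sigma(x)=g\big)^{1/2}\delta_g .$$
Each $W_n\delta_x$ is a unit vector supported on a finite subset of the coset $x$. So $W_n$ is an isometry.

For a monomial $a=u_sf$ and large $n$,
$$\big(\lambda(a)W_n-W_na_n\big)\delta_x=f(x)\sum_{g\in G}\Big(\mathbb P\big(s\sigma(x)=g\big)^{1/2}-\mathbb P\big(\sigma(sx)=g\big)^{1/2}\Big)\delta_g .$$
Since $(\sqrt\alpha-\sqrt\beta)^2\le|\alpha-\beta|$, the squared norm of this vector is at most
$$2\|f\|^2\,\mathbb P\big(s\sigma(x)\ne\sigma(sx)\big)\le2\|f\|^2/n .$$
The vector is supported in the coset $sx$, so different $x$ give orthogonal vectors. Therefore
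$$\|\lambda(a)W_n-W_na_n\|\le\|f\|\sqrt{2/n}. \tag{4}$$

**Quasidiagonality.** Consider the finite-rank projections $P_n=W_nW_n^*$. By Lemma 1(b), the range of $P_n$ contains $\ell^2(S_n)$, so $P_n\to1$ strongly. Each range is supported on a finite subset of $G$, so a subsequence of $(P_n)$ is increasing.

By (4), $\|(1-P_n)\lambda(a)P_n\|\to0$ for every monomial $a$, and hence for every $a\in A$. Applying this to $a$ and $a^*$ gives $\|[P_n,\lambda(a)]\|\to0$. ∎

**Nuclearity.** Define unital completely positive maps
$$\varphi_n=W_n^*\lambda(\cdot)W_n:A\to\mathcal B(\ell^2Q_n),\qquad\psi_n=\mathbb E[\iota_\sigma]:\mathcal B(\ell^2Q_n)\to A .$$
Let $a=u_sf$ be a monomial. By (4), $\|\varphi_n(a)-a_n\|\to0$. Taking expectations in (1) gives $a-\psi_n(a_n)=\sum_xT_x$, where $T_x\in\chi_{sx}A\chi_x$ and $\|T_x\|\le2\|f\|/n$ by Lemma 1(a). The $T_x$ have orthogonal initial spaces and orthogonal ranges, so $\|a-\psi_n(a_n)\|\le2\|f\|/n$.

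Hence $\psi_n\varphi_n(a)\to a$ for every monomial, and so for every $a\in A$. This is the completely positive approximation property, so $A$ is nuclear. ∎

This completes the proof of the Theorem.

## References

[ABBL] P. Ara, C. Bönicke, J. Bosa and K. Li, *Strict comparison for C\*-algebras arising from almost finite groupoids*, arXiv:2002.12221.

[B1] J. Bell, *Nonnuclear Bunce–Deddens algebras*, arXiv:2607.28597.

[B2] J. Bell, *Selfless nonnuclear crossed products*, arXiv:2609.34011.

[Br] A. Z. Broder, *On the resemblance and containment of documents*, in Compression and Complexity of Sequences 1997, IEEE.

[BO] N. P. Brown and N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

[CKR] G. Călinescu, H. Karloff and Y. Rabani, *Approximation algorithms for the 0-extension problem*, SIAM J. Comput. 34 (2005).

[GL] E. Glasner and C. Liu, *Comparison and almost finiteness for actions of amenable groups*, arXiv:2609.23702.

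[K] D. Kerr, *Dimension, comparison, and almost finiteness*, J. Eur. Math. Soc. 22 (2020).

[O1] S. Orfanos, *Generalized Bunce–Deddens algebras*, Proc. Amer. Math. Soc. 138 (2010); arXiv:0812.0184.

[O2] S. Orfanos, *Quasidiagonality of crossed products*, arXiv:0710.3423.

[Ph] N. C. Phillips, *Crossed products of the Cantor set by free minimal actions of $\mathbb Z^d$*, Comm. Math. Phys. 256 (2005); arXiv:math/0208085.

[Pu] I. F. Putnam, *The ordered K-theory of C\*-algebras associated with substitution tilings*, Comm. Math. Phys. 214 (2000).

[R1] M. Rørdam, *On the structure of simple C\*-algebras tensored with a UHF-algebra*, J. Funct. Anal. 100 (1991).

[R2] M. Rørdam, *The stable and the real rank of $\mathcal Z$-absorbing C\*-algebras*, Internat. J. Math. 15 (2004).

[S] Y. Suzuki, *Almost finiteness for general étale groupoids and its applications to stable rank of crossed products*, arXiv:1702.04875.

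[SWZ] G. Szabó, J. Wu and J. Zacharias, *Rokhlin dimension for actions of residually finite groups*, arXiv:1408.6096.

[W] B. Weiss, *Monotileable amenable groups*, in Topology, Ergodic Theory, Real Algebraic Geometry, Amer. Math. Soc. Transl. Ser. 2, vol. 202, 2001.
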